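\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[plainpages=false]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newtheorem{cor}[theo]{Corollary}

\title{Complete sets of $r$-graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of connected $r$-graphs is $r$-complete if every connected $r$-graph has an $H$-coloring, in the sense of Jaeger, for some member $H$ of the set. Ma, Mattiolo, Steffen and Wolf proved that for each $r\geq3$ there is exactly one inclusion-wise minimal $r$-complete set $\ca H_r$, that it consists of the connected $r$-graphs which no other connected $r$-graph colors, and that it is infinite unless $r=3$ and the Petersen graph is its only element.

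We give a short self-contained proof of this theorem and of its version for simple $r$-graphs. It needs neither the classification of the smallest $r$-graphs of class 2 nor the existence of $r$-graphs without two disjoint perfect matchings. Instead, a parity argument shows that a finite $\ca H_r$ would consist of a single edge-transitive graph.
\end{abstract}

{\bf Keywords:} $r$-graphs, $H$-colorings, edge-cuts, class 2 graphs, Petersen Coloring Conjecture.

\section{Introduction}

Graphs are finite and loopless, parallel edges are allowed, and $r\geq 3$ is an integer. For a graph $G$ and $X\subseteq V(G)$, let $\partial_G(X)$ be the set of edges between $X$ and $X^c=V(G)\setminus X$, and let $d_G(X)=|\partial_G(X)|$. An \emph{$r$-graph} is an $r$-regular graph $G$ with $d_G(X)\geq r$ whenever $|X|$ is odd. It is \emph{class $1$} if it has a proper edge-coloring with $r$ colors, and \emph{class $2$} otherwise. The $3$-graphs are the bridgeless cubic graphs.

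An \emph{$H$-coloring} of $G$ is a mapping $f\colon E(G)\to E(H)$ for which there is a mapping $f_V\colon V(G)\to V(H)$ such that $f$ maps $\partial_G(v)$ bijectively onto $\partial_H(f_V(v))$ for every $v\in V(G)$. We always fix one such $f_V$, and we say that $H$ \emph{colors} $G$. A set of connected $r$-graphs is \emph{$r$-complete} if each connected $r$-graph is colored by one of its members. In sets of graphs, isomorphic graphs are regarded as equal.

Jaeger's Petersen Coloring Conjecture \cite{Jaeger} asserts that $\{P\}$ is $3$-complete, where $P$ is the Petersen graph. It was disproved in 2026, see \cite{GJMMMU,Putman}. Mkrtchyan \cite{Mkrtchyan} showed that no connected $3$-graph other than $P$ colors $P$, and Mazzuoccolo, Tabarelli and Zerafa \cite{MTZ} asked whether one $r$-graph can color all $r$-graphs, or at least all simple ones. Ma, Mattiolo, Steffen and Wolf answered this question for $r\geq4$ with the following theorem.

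\begin{theo}[\cite{MMSW}]\label{theo:main}
For every $r\geq3$ there is exactly one inclusion-wise minimal $r$-complete set $\ca H_r$, and it has the following properties.
\begin{itemize}
\item[(i)] A connected $r$-graph $G$ belongs to $\ca H_r$ if and only if every connected $r$-graph that colors $G$ is isomorphic to $G$.
\item[(ii)] $\ca H_r$ is infinite, unless $r=3$ and $\ca H_3=\{P\}$.
\item[(iii)] If $\ca A$ is a set of connected $r$-graphs and each connected simple $r$-graph is colored by a member of $\ca A$, then $|\ca A|\geq|\ca H_r|$.
\end{itemize}
\end{theo}

The proof in \cite{MMSW} obtains (i) from a lifting lemma. For (ii), it classifies the smallest $r$-graphs of class 2 and inserts one of them into every edge of a graph of $\ca H_r$. A second lifting argument and a case analysis determine the images of the inserted copies. For $r \geq 4$ the construction is started with the help of Rizzi's $r$-graphs without two disjoint perfect matchings \cite{Rizzi}. Part (iii) rests on a study of tight cuts and on theorems of Berge and Las Vergnas and of Pulleyblank about regularizable graphs.

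In Section~\ref{sec:complete} we prove Theorem~\ref{theo:main} from elementary counting and two textbook results: regular bipartite graphs are class 1 (K\H{o}nig), and bridgeless cubic graphs have a $2$-factor (Petersen). We keep two ideas of \cite{MMSW}. One is to remove unused vertices of the coloring graph by lifting. The other is to insert a graph into every edge and then undo the insertion in the coloring graph. The simplifications are as follows.
\begin{itemize}
\item We insert a smallest $r$-graph $Q$ of class 2 without knowing its structure or its order. Counting preimages modulo 2 locates the images of its copies. This removes the classification and the second lifting argument.
\item The insertion yields a larger element of $\ca H_r$ unless it is applied to $Q$ itself and $Q$ is edge-transitive. Edge multiplicities then finish the proof for $r\geq4$, so Rizzi's graphs are not needed.
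\item The same count, taken with signs, gives (iii).
\item One uncrossing step replaces the inductive proof of the lifting lemma.
\end{itemize}
Section~\ref{sec:remarks} collects some consequences.

\subsection{Definitions and basic results}

We omit the index $G$ when the graph is clear. If all vertices of $X$ have degree $r$, then $d(X)\equiv r|X| \pmod 2$. Hence an $r$-graph has no bridge. Its components are $r$-graphs and have even order. For vertex sets $S,T$ of any graph, counting edges gives
\begin{align}
d(S)+d(T)&\geq d(S\cap T)+d(S\cup T),\label{eq:sub}\\
d(S)+d(T)&= d(S\setminus T)+d(T\setminus S)+2m,\label{eq:posi}
\end{align}
where $m$ is the number of edges between $S\cap T$ and $(S\cup T)^c$.

Colorings can be composed. Likewise, an $r$-graph that colors an $r$-graph of class 2 is class 2. An $r$-graph of class 1 has an $H$-coloring with constant $f_V$ for every $r$-graph $H$: use the $r$ edges at one vertex of $H$ as colors.

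\begin{obs}\label{obs:basic}
Let $G$ and $H$ be $r$-graphs and let $f$ be an $H$-coloring of $G$.
\begin{itemize}
\item[(i)] If $e=uv$ and $f_V(u)\neq f_V(v)$, then $f(e)$ joins $f_V(u)$ and $f_V(v)$. In particular, if $G$ is connected, then a component of $H$ colors $G$.
\item[(ii)] If $H$ is connected and $f_V$ is injective, then $(f_V,f)$ is an isomorphism.
\end{itemize}
\end{obs}

\begin{proof}
The edge $f(e)$ is incident with both $f_V(u)$ and $f_V(v)$, which gives (i). In (ii), it follows that no edge leaves the image of $f_V$. So $f_V$ is bijective, $f$ is surjective, and $|E(G)|=|E(H)|$.
\end{proof}

If $\partial_G(X)=\{x_1y_1,x_2y_2\}$ is a $2$-edge-cut with $x_1,x_2\in X$, then $G_X$ denotes the induced subgraph $G[X]$ together with a new edge $x_1x_2$. The next fact is standard.

\begin{obs}\label{obs:sum}
Let $G$ be $r$-regular and $d_G(X)=2$. Then $G$ is an $r$-graph if and only if $G_X$ and $G_{X^c}$ are (loopless) $r$-graphs.
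\end{obs}

\begin{proof}
Let $G$ be an $r$-graph. Then $|X|$ is even, and $x_1\neq x_2$, since otherwise only $r-2$ edges leave the odd set $X\setminus\{x_1\}$. Let $S\subseteq X$ be odd. Passing to $X\setminus S$ if necessary, assume $x_1\notin S$. Then $d_{G_X}(S)=d_G(S)\geq r$. The same argument applies to $X^c$.

Conversely, let $S\subseteq V(G)$ be odd, say with $S\cap X$ odd. As $G_{X^c}$ has no bridge, $G[X^c]$ contains a $y_1y_2$-path. Thus $G$ contains a subdivision of $G_X$, and $d_G(S)\geq d_{G_X}(S\cap X)\geq r$.
\end{proof}

Let $G$ and $K$ be connected $r$-graphs and let $e_0=ab\in E(K)$. Replace each edge $e=uv$ of $G$ by a new copy of $K-e_0$, with vertex set $X_e$, an edge $e'$ from $u$ to the copy of $a$, and an edge $e''$ from $v$ to the copy of $b$. We write $G|(K,e_0)$ for any graph obtained in this way. It is connected, and it is an $r$-graph by repeated use of Observation~\ref{obs:sum}.

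Label $P$ so that it has outer edges $u_iu_{i+1}$, inner edges $v_iv_{i+2}$ and spokes $u_iv_i$, for $i\in\Z_5$. Let $P_r$ arise from $P$ by giving each spoke multiplicity $r-2$. This is an $r$-graph, because $P$ is a $3$-graph and a spoke leaves every odd set. It is known to be class 2 \cite{GS}. We need slightly more, and use a variant of the argument of Naserasr and \v{S}krekovski \cite{NS} for $P$.

\begin{lem}\label{lem:Pr}
The graph $P_r$ is class $2$, and every $r$-graph that colors it has two vertices joined by at least $r-2$ edges.
\end{lem}

\begin{proof}
Both statements follow if every $H$-coloring $f$ of $P_r$ satisfies $f_V(u_i)\neq f_V(v_i)$ for some $i$. Suppose that $f$ does not. Then, for each $i$, the two outer edges at $u_i$ carry the same pair of colors as the two inner edges at $v_i$. Some color occurs exactly once on the outer $5$-circuit, say on $u_0u_1$. On the inner circuit this color appears at $v_0$ and $v_1$ and at no other vertex. But $v_0$ and $v_1$ are not adjacent.
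\end{proof}

\section{Complete sets}\label{sec:complete}

We call a connected $r$-graph \emph{irreducible} if it is class 2 and no $r$-graph of smaller order colors it. We first show that the irreducible graphs form $\ca H_r$. Theorem~\ref{theo:main} is the union of Theorem~\ref{theo:char} and Corollaries~\ref{cor:infinite} and~\ref{cor:simple}.

\subsection{Lifting}

The next lemma takes the place of \cite[Lemma 3.2 and Theorem 3.3]{MMSW}. Its proof uses the uncrossing method familiar from splitting-off theorems, see Lov\'asz \cite[\S 6]{Lovasz} and, for odd cuts, Zhang \cite{Zhang}.

\begin{lem}\label{lem:lifting}
Let $G$ and $H$ be $r$-graphs, let $f$ be an $H$-coloring of $G$, and let $W=f_V(V(G))$. Then $G$ is colored by an $r$-graph of order at most $|W|+1$.
\end{lem}

\begin{proof}
Let $x$ be a new vertex, and consider the graphs $K$ on $W\cup\{x\}$ such that
\begin{itemize}
\item[(a)] $G$ has a $K$-coloring with vertex mapping $f_V$, so all vertices of $W$ have degree $r$, and
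\item[(b)] $d_K(S)\geq r$ for every odd set $S\subseteq W$.
\end{itemize}
One such graph arises from $H$ by adding $x$, identifying all vertices outside $W$ and deleting loops. Choose $K$ with $d(x)$ minimum. If $d(x)=0$, then $K-x$ is the required $r$-graph. So let $xy$ be an edge.

Let $\ca S$ be the family of odd sets $S\subseteq W$ with $y\in S$ and $d(S)=r$. It contains $\{y\}$. If $S,T\in\ca S$, then $S\cap T$ is odd. Otherwise $S\setminus T$ and $T\setminus S$ are odd, and \eqref{eq:posi} gives $2r\geq 2r+2$ because of the edge $xy$. Hence $S\cup T$ is odd as well, and $S\cup T\in\ca S$ by \eqref{eq:sub} and (b). Therefore the union $U$ of all members of $\ca S$ belongs to $\ca S$.

Suppose that there is an edge $xz$ with $z\notin U$. Replace $xy$ and $xz$ by a new edge $yz$, and give the color $yz$ to all edges of $G$ that were colored $xy$ or $xz$. This preserves (a). For $S\subseteq W$, the value $d(S)$ changes only if $y,z\in S$, and then it drops by 2. An odd set of this kind is not in $\ca S$, so it had $d(S)\geq r+2$ by parity. Thus (b) is preserved too, contrary to the choice of $K$.

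Hence all edges at $x$ end in $U$, and $0\leq d(W\setminus U)=r-d(x)<r$. By (b), $W\setminus U$ is even. So $W$ is odd and $d(x)=d(W)\geq r$. Thus $K$ is $r$-regular and of even order. Every odd set or its complement lies in $W$, so $K$ is an $r$-graph.
\end{proof}

\subsection{Characterization of $\ca H_r$}

\begin{theo}[{\cite[Theorem 3.4]{MMSW}}]\label{theo:rigid}
If $G$ is an irreducible $r$-graph and $H$ is a connected $r$-graph, then every $H$-coloring $f$ of $G$ is an isomorphism.
\end{theo}

\begin{proof}
By Observation~\ref{obs:basic}(ii) it suffices to show that $f_V$ is injective. Suppose not. By Lemma~\ref{lem:lifting}, its image $W$ has exactly $|V(G)|-1$ elements. So $W$ is odd, and just one pair $u,v$ of vertices has a common image. Each of the at least $r$ edges of $\partial_H(W)$ is the color of some edge of $G$, which joins $u$ and $v$ by Observation~\ref{obs:basic}(i). Hence $G$ consists of $r$ parallel edges and is class 1, a contradiction.
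\end{proof}

\begin{theo}\label{theo:char}
There is exactly one inclusion-wise minimal $r$-complete set $\ca H_r$. For a connected $r$-graph $G$ the following are equivalent.
\begin{itemize}
\item[1)] $G\in\ca H_r$.
\item[2)] Every connected $r$-graph that colors $G$ is isomorphic to $G$.
\item[3)] $G$ is irreducible.
\end{itemize}
\end{theo}

\begin{proof}
Let $\ca I$ be the set of irreducible $r$-graphs. If $G$ is class 2, then a smallest $r$-graph coloring $G$ belongs to $\ca I$. In particular $\ca I\neq\emptyset$ by Lemma~\ref{lem:Pr}, and any member of $\ca I$ colors all $r$-graphs of class 1. So $\ca I$ is $r$-complete.

By Theorem~\ref{theo:rigid}, 3) implies 2). A graph satisfying 2) lies in every $r$-complete set, and hence in $\ca I$. Thus 2) and 3) are equivalent, and $\ca I$ is contained in every $r$-complete set.
\end{proof}

\subsection{Infinite subsets of $\ca H_r$}

We need two facts about $2$-edge-cuts. The first is an explicit case of the principle that cycle-continuous mappings send cuts to cuts modulo 2, due to DeVos, Ne\v{s}et\v{r}il and Raspaud \cite[Theorem 3.1]{DNR}. Unlike \cite[Lemma 3.9]{MMSW}, it names a side of the image cut, and this side has at most $|X|$ vertices.

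\begin{lem}\label{lem:parity}
Let $f$ be an $H$-coloring of $G$ and let $\partial_G(X)=\{e_1,e_2\}$, where $f(e_1)\neq f(e_2)$. Let $X^f$ be the set of vertices of $H$ with an odd number of preimages in $X$ under $f_V$. Then $\partial_H(X^f)=\{f(e_1),f(e_2)\}$.
\end{lem}

\begin{proof}
Let $h=yz$ be an edge of $H$. The edges colored $h$ form a matching of $G$ that covers exactly the vertices mapped to $y$ or $z$. Now $h\in\partial_H(X^f)$ if and only if $X$ contains an odd number of these vertices, that is, if and only if an odd number of edges of $\partial_G(X)$ have color $h$.
\end{proof}

\begin{lem}\label{lem:side}
If $H\in\ca H_r$ and $d_H(S)=2$, then $H_S$ is an $r$-graph of class $2$.
\end{lem}

\begin{proof}
By Observation~\ref{obs:sum}, $H_S$ and $H_{S^c}$ are $r$-graphs. Let $g$ be the new edge of $H_{S^c}$. If $H_S$ is class 1, color it properly with the $r$ edges of $H_{S^c}$ at one end of $g$, so that its own new edge receives $g$. Keep these colors on $H[S]$, color both edges of $\partial_H(S)$ with $g$, and color each edge of $H[S^c]$ with itself. Then the smaller graph $H_{S^c}$ colors $H$, although $H$ is irreducible.
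\end{proof}

Every $r$-graph of class 2 and of smallest possible order is connected and irreducible, so it belongs to $\ca H_r$. Fix such a graph $Q$ and an edge $e_0$ of $Q$, and let $q=|V(Q)|$. By Lemma~\ref{lem:side},
\begin{equation}\label{eq:size}
|S|\geq q\quad\text{whenever $H\in\ca H_r$ and $d_H(S)=2$.}
\end{equation}

\begin{theo}\label{theo:construction}
Let $G\in\ca H_r$ and $G^*=G|(Q,e_0)$. Then $G^*\in\ca H_r$, or else $G\cong Q$ and $Q$ is edge-transitive.
\end{theo}

\begin{proof}
Let $f$ be an $H$-coloring of $G^*$ with $H\in\ca H_r$.

\medskip
{\bf Case 1.} $f(e')=f(e'')$ for some $e\in E(G)$.

Color $Q-e_0$ like its copy on $X_e$ and give $e_0$ the color $f(e')$. This is an $H$-coloring $f_e$ of $Q$, and hence an isomorphism by Theorem~\ref{theo:rigid}. So $H$ has order $q$, and by \eqref{eq:size} it has no $2$-edge-cut. Lemma~\ref{lem:parity} now shows that $f(e')=f(e'')$ for all $e\in E(G)$. Thus the isomorphism $f_e$ is defined for all $e$, and $e\mapsto f(e')=f_e(e_0)$ is an $H$-coloring of $G$. It is an isomorphism as well. Therefore $G\cong H\cong Q$, and every edge of $H$ is the image of $e_0$ under an isomorphism from $Q$ to $H$. So $Q$ is edge-transitive.

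\medskip
{\bf Case 2.} $f(e')\neq f(e'')$ for all $e\in E(G)$.

Let $S_e=(X_e)^f$, so that $\partial_H(S_e)=\{f(e'),f(e'')\}$. We have $S_e\subseteq f_V(X_e)$ and $|X_e|=q$. By \eqref{eq:size}, $f_V$ maps $X_e$ bijectively onto $S_e$.

Any two distinct sets $S,T$ among the $S_e$ are disjoint. Indeed, they have the same size, so $S\setminus T$ and $T\setminus S$ are nonempty. As $H$ is connected and bridgeless, \eqref{eq:posi} gives $d(S\setminus T)=2$. Then $|S\setminus T|\geq q=|S|$ by \eqref{eq:size}.

Next, let $v\in V(G)$. Every edge at $f_V(v)$ leaves one of the sets $S_e$, so by disjointness none of these sets contains both of its ends. Since $r>2=d(S_e)$, the vertex $f_V(v)$ lies in no $S_e$. Consequently, for $e=uv$, the two edges leaving $S_e$ end in $f_V(u)$ and $f_V(v)$, outside all these sets.

Delete the distinct sets $S_e$ one at a time, each time replacing the two leaving edges by one edge $g(S_e)$ between their outer ends. The resulting graph $H'$ is connected, and it is an $r$-graph by Observation~\ref{obs:sum}. The mapping $e\mapsto g(S_e)$ is an $H'$-coloring of $G$ whose vertex mapping is the restriction of $f_V$. By Theorem~\ref{theo:rigid} it is an isomorphism. Hence $f_V$ is injective on $V(G)$, and different edges $e$ have different sets $S_e$. So $f_V$ is injective on $V(G^*)$, and $G^*\cong H$ by Observation~\ref{obs:basic}(ii).
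\end{proof}

\begin{cor}\label{cor:infinite}
If $\ca H_r$ is finite, then $r=3$ and $\ca H_3=\{P\}$.
\end{cor}

\begin{proof}
By Theorem~\ref{theo:construction}, every graph of largest order in $\ca H_r$ is isomorphic to $Q$, and $Q$ is edge-transitive. No graph in $\ca H_r$ is smaller than $Q$, so $\ca H_r=\{Q\}$.

All edges of $Q$ have the same multiplicity $\mu$. Since $Q$ colors $P_r$, Lemma~\ref{lem:Pr} gives $r\leq\mu+2$. If $\mu\geq2$, then $r\leq2\mu$, and each vertex has at most two neighbors. Being connected and of even order, $Q$ is then bipartite and hence class 1, a contradiction. So $\mu=1$ and $r=3$.

It remains to recover the well-known fact that $q=10$ for $r=3$. If $Q$ had a triangle, then every edge would lie in one, and $Q$ would be the class 1 graph $K_4$. So $Q$ has no triangle. It has a $2$-factor, which contains at least two odd circuits because $Q$ is class 2 and of even order. Thus $q\geq10$. Hence $P$ is a smallest $3$-graph of class 2, and $P\in\ca H_3=\{Q\}$.
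\end{proof}

\subsection{Simple $r$-graphs}

The complete bipartite graph $K_{r,r}$ is an $r$-graph, since it has $r$ disjoint perfect matchings and each of them leaves every odd set. For a connected $r$-graph $G$, let $G^s=G|(K_{r,r},e_1)$, where $e_1$ is any edge of $K_{r,r}$. This is a connected simple $r$-graph.

\begin{theo}\label{theo:simple}
If $H\in\ca H_r$ colors $G^s$, then $H$ colors $G$.
\end{theo}

\begin{proof}
Let $f$ be an $H$-coloring of $G^s$. If $f(e')=f(e'')$ for all $e\in E(G)$, then $e\mapsto f(e')$ is an $H$-coloring of $G$. So suppose that $f(e')\neq f(e'')$ for some $e$. Let $S=(X_e)^f$. By Lemma~\ref{lem:parity}, $\partial_H(S)=\{f(e'),f(e'')\}$. Let $A$ and $B$ be the two partition sets of $G^s[X_e]$, and for $y\in S$ put
\[
w(y)=|f_V^{-1}(y)\cap A|-|f_V^{-1}(y)\cap B|.
\]
This number is odd, and hence nonzero. An edge $h=yz$ of $H[S]$ is the color of neither $e'$ nor $e''$. So the edges colored $h$ match the vertices of $A$ that are mapped into $\{y,z\}$ with those of $B$, and $w(y)+w(z)=0$. Thus the sign of $w$ defines a bipartition of $H[S]$.

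In $H[S]$ two vertices have degree $r-1$ and all others have degree $r$. The two partition sets have equal degree sums and $r$ does not divide 2, so these two vertices lie on different sides. Hence $H_S$ is bipartite and therefore class 1, contrary to Lemma~\ref{lem:side}.
\end{proof}

\begin{cor}\label{cor:simple}
Let $\ca A$ be a set of connected $r$-graphs such that each connected simple $r$-graph is colored by a member of $\ca A$. Then $|\ca A|\geq|\ca H_r|$. In particular, $\ca A$ is infinite unless $r=3$ and $\ca H_3=\{P\}$.
\end{cor}

\begin{proof}
For each $K\in\ca A$ choose a graph $\rho(K)\in\ca H_r$ that colors $K$. Let $G\in\ca H_r$, and let $K\in\ca A$ color $G^s$. Then $\rho(K)$ colors $G^s$, so it colors $G$, and $\rho(K)\cong G$ by Theorem~\ref{theo:char}. Thus $\rho\colon\ca A\to\ca H_r$ is surjective.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The cubic case}

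The counterexamples to the Petersen Coloring Conjecture \cite{GJMMMU,Putman} were not used above. They show that $\ca H_3\neq\{P\}$. As Putman \cite{Putman} pointed out, Theorem~\ref{theo:main} then implies that $\ca H_3$ is infinite. So for no $r\geq3$ do finitely many connected $r$-graphs suffice to color all connected simple $r$-graphs.

\subsection{Explicit elements of $\ca H_r$}

By \cite[Theorem 2.2]{MMSW}, the smallest $r$-graphs of class 2 are the graphs obtained from $P$ by adding $r-3$ of its perfect matchings, with repetitions allowed. We have neither used nor reproved this classification. Combined with it, Theorem~\ref{theo:construction} contains \cite[Theorem 3.11]{MMSW}, and it also permits $G\cong Q$ when $Q$ is not edge-transitive. For $r\geq4$ one may therefore take $Q=G_0=P_r$ and $G_{k+1}=G_k|(P_r,e_0)$ to obtain an explicit infinite subset of $\ca H_r$.

All graphs produced by Theorem~\ref{theo:construction} have $2$-edge-cuts. Our argument therefore does not address the question from \cite{MMSW} whether $\ca H_r$ has infinitely many $3$-edge-connected elements.

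\end{document}
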